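# A short proof that abelian ideals are limits of Jordan Lie subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex simple Lie algebra of rank $n$. We give a short, classification-free proof that every $n$-dimensional abelian ideal of a Borel subalgebra is a limit of conjugates of the centralizer of any regular element. In particular it is a limit of Jordan Lie subalgebras and of Cartan subalgebras. The main step is to differentiate one determinant. The same step, with a brief inspection of the highest roots, proves Saito's refinement for his intermediate subalgebras $K$.

## 1. Introduction

### The theorem

Let $G$ be the adjoint group of $\mathfrak g$. Fix a Cartan subalgebra and a Borel subalgebra $\mathfrak h\subset\mathfrak b$, with groups $T\subset B=TU$, roots $\Delta\supset\Delta^+$, root vectors $e_\alpha$ and Weyl group $W$. Notation for roots follows [Bo]. We write $gV$ for $\mathrm{Ad}(g)V$ and take orbit closures in the Grassmannian.

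An element $x$ is *regular* if its centralizer $\mathfrak g^x$ has dimension $n$. A *Jordan Lie subalgebra* $J$ is the centralizer of a regular nilpotent element.

Let $\mathfrak g=\bigoplus_k\mathfrak g(k)$ be the grading by height. Its top degree is $h-1$, where $h$ is the Coxeter number. The *support* of a vector is the set of roots at which it has a nonzero coordinate. The symbol $\Lambda_k$ denotes an element of $\mathfrak g(k)$ whose support consists of all roots of height $k$. A *Saito subalgebra* is an abelian subalgebra of the form

$$
K=\begin{cases}\langle \Lambda_{h-1},\dots,\Lambda_{h-n}\rangle&\text{outside type } D,\\[2pt]
\langle \Lambda_{h-1},\dots,\Lambda_{n-1},Z\rangle&\text{in type } D_n\quad(n\ge4,\ h=2n-2).\end{cases}
$$

In type $D_n$, the vector $Z$ lies in the plane $\langle e_{\varepsilon_1-\varepsilon_n},e_{\varepsilon_1+\varepsilon_n}\rangle$ and has both coordinates nonzero. It is required not to be proportional to the projection of $\Lambda_{n-1}$ to that plane.

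**Theorem.** *Let $\mathfrak a$ be an $n$-dimensional abelian ideal of $\mathfrak b$. Then:*

**(a)** *$\mathfrak a\in\overline{B\,\mathfrak g^x}$ for every regular $x\in\mathfrak g$. In particular $\mathfrak a\in\overline{GJ}$ and $\mathfrak a\in\overline{G\mathfrak h}$.*

**(b)** *$\mathfrak a\in\overline{BK}\subset\overline{GK}$ for every Saito subalgebra $K$.*

This contains all three assertions of Saito's main theorem [S, Theorem 2.8]. His $K$ are Saito subalgebras that also lie in $\overline{GJ}$. He constructs them in [S, Proposition 2.7] in order to pass from $K$ to $J$. We neither use nor reprove that construction, since we prove (a) directly and (b) without the extra condition.

### Previous results

- Brylinski proved in her thesis [Br] that $\mathfrak a\in\overline{G\mathfrak h}$; see the introduction of [KW1].
- Kostant and Wallach [KW1, Theorem 1] proved (a) for regular $x\in\mathfrak b$, as the main theorem of a 38-page paper. This already covers $J$. I have seen only the introduction of [KW1] and the account of it in [KW2], so I make no step-by-step comparison with its proof.
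- Saito [S] proved the assertions for $K$, $J$ and $\mathfrak h$ type by type, in 34 pages. He solves a system of inequalities for each partition in type $A$. He builds a chain of degenerations for each ideal in types $B,C,D$. In the exceptional types he computes a basis of $J$ and lists the ideals.

### What is new

The contribution is the proof. We reduce the theorem to the nondegeneracy of a pairing. Instead of constructing a conjugate for which the pairing is nondegenerate, we take one for which its rank is maximal. There the left and right kernels commute (Lemma 2), and we show that this forces them to vanish.

The proof of (a), in §§2–3, has no case distinctions. The definition of $K$ depends on the type, and the proof of (b), in §4, uses a short check on roots. Neither proof needs a basis of $J$, structure constants, or a list of the abelian ideals.

### Background used

Besides basic structure theory, we use three classical facts about invariants. They serve only to pass from $\mathfrak h$ to the other regular centralizers. Let $p_1,\dots,p_n$ be homogeneous generators of $\mathbb C[\mathfrak g]^G$, with gradients $\nabla p_i$ taken for the Killing form $(\ ,\ )$.

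- **(F1)** If $y$ is regular, then $\nabla p_1(y),\dots,\nabla p_n(y)$ is a basis of $\mathfrak g^y$.
- **(F2)** If $x$ is regular, the ideal of polynomials vanishing on $Gx$ is generated by the $p_i-p_i(x)$.
- **(F3)** The Jacobian determinant of $p_1|_{\mathfrak h},\dots,p_n|_{\mathfrak h}$ is nonzero and $W$-anti-invariant, and it divides every $W$-anti-invariant polynomial on $\mathfrak h$.

The first two are due to Kostant [K63]. The third is [Hu, §3.13] together with Chevalley's restriction theorem.

## 2. Two lemmas

Call subspaces $V,L\subset\mathfrak g$ *paired* if the Killing form $V\times L\to\mathbb C$ is a perfect pairing.

An *upper set* is a subset $\Phi\subset\Delta^+$ with $(\Phi+\Delta^+)\cap\Delta\subset\Phi$. Put

$$\mathfrak a_\Phi=\langle e_\gamma:\gamma\in\Phi\rangle,\qquad \mathfrak a_\Phi^-=\langle e_{-\gamma}:\gamma\in\Phi\rangle .$$

The abelian ideals of $\mathfrak b$ are the spaces $\mathfrak a_\Phi$ for which no two elements of the upper set $\Phi$ sum to a root.

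Say that $V$ *fits* $\Phi$ if $gV$ is paired with $\mathfrak a^-_\Phi$ for some $g\in G$. In that case we can take $g\in U$. Indeed, the set of such $g$ is open. It is stable under left multiplication by the opposite Borel subgroup $B^-$, which preserves $\mathfrak a_\Phi^-$. Finally, $B^-U$ is dense in $G$.

**Lemma 1.** *If $\mathfrak a_\Phi$ is an abelian ideal and $V$ fits $\Phi$, then $\mathfrak a_\Phi\in\overline{BV}$.*

*Proof.* We first separate $\Phi$ from the other roots by a hyperplane. That this is possible is known from work of Kostant and Peterson [K65, K98]; here is a direct argument.

Let $\phi$ be the odd function on $\Delta$ equal to $3$ on $\Phi$ and to $1$ on $\Delta^+\setminus\Phi$. Whenever $\alpha$, $\gamma$ and $\alpha+\gamma$ are roots,

$$|\phi(\alpha+\gamma)-\phi(\alpha)-\phi(\gamma)|\le1. \tag{1}$$

Indeed, the left side is unchanged if we permute $\alpha,\gamma,-\alpha-\gamma$ or negate all three, so we may assume $\alpha,\gamma>0$. Then $(\phi(\alpha),\phi(\gamma),\phi(\alpha+\gamma))$ is $(1,1,1)$, $(1,1,3)$, $(1,3,3)$ or $(3,1,3)$.

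Put $\mu=\sum_{\alpha\in\Delta}\phi(\alpha)\alpha$ and fix a root $\gamma$. Grouping each $\alpha$ with its reflection $s_\gamma\alpha$ gives

$$(\mu,\gamma)=\sum_{(\alpha,\gamma)>0}\bigl(\phi(\alpha)-\phi(s_\gamma\alpha)\bigr)(\alpha,\gamma).$$

Let $m_\alpha=2(\alpha,\gamma)/(\gamma,\gamma)$. The difference $\phi(\alpha)-\phi(s_\gamma\alpha)$ equals $m_\alpha\phi(\gamma)$ when $\alpha=\gamma$. For the other $\alpha$ it is within $m_\alpha$ of $m_\alpha\phi(\gamma)$, by (1) applied along the root string from $s_\gamma\alpha$ to $\alpha$. By the definition of the Killing form,

$$\sum_{(\alpha,\gamma)>0}m_\alpha(\alpha,\gamma)=\sum_{\alpha\in\Delta}\frac{(\alpha,\gamma)^2}{(\gamma,\gamma)}=1.$$

Hence $|(\mu,\gamma)-\phi(\gamma)|<1$. So $(\mu,\gamma)>2$ for $\gamma\in\Phi$, and $(\mu,\gamma)<2$ for every other weight $\gamma$ of $\mathfrak g$, including $0$.

Choose an integer $N>0$ clearing denominators, and let $\lambda(t)\in T$ act on each $e_\gamma$ by $t^{N(\mu,\gamma)}$. Take $u\in U$ with $uV$ paired with $\mathfrak a_\Phi^-$. Then $uV$ has a basis $e_\gamma+r_\gamma$ $(\gamma\in\Phi)$, where the $r_\gamma$ involve only weights outside $\Phi$. As $t\to\infty$,

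$$t^{-N(\mu,\gamma)}\lambda(t)(e_\gamma+r_\gamma)\longrightarrow e_\gamma .$$

Thus $\lambda(t)uV\to\mathfrak a_\Phi$. ∎

The next lemma applies the familiar description of the tangent space to the matrices of a given rank.

**Lemma 2.** *Let $V,L\subset\mathfrak g$ be subspaces. Suppose that the rank of the pairing $gV\times L\to\mathbb C$, for $g\in G$, is maximal at $g=1$. Then*

$$[\,V\cap L^\perp,\ L\cap V^\perp\,]=0.$$

*Proof.* Let $r$ be the maximal rank. Choose $v_1,\dots,v_r\in V$ and $l_1,\dots,l_r\in L$ with $(v_i,l_j)=\delta_{ij}$. Let $v_0\in V\cap L^\perp$ and $l_0\in L\cap V^\perp$. For every $y\in\mathfrak g$, maximality gives

$$0=\det\bigl((e^{t\,\mathrm{ad}\,y}v_i,\,l_j)\bigr)_{0\le i,j\le r}=t\,([y,v_0],l_0)+O(t^2).$$

So $(y,[v_0,l_0])=0$ for all $y$, and $[v_0,l_0]=0$. ∎

## 3. Proof of (a)

By Lemma 1, it suffices to apply the following proposition to $L=\mathfrak a_\Phi^-$, where $\mathfrak a=\mathfrak a_\Phi$.

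**Proposition 3.** *Let $L\subset\mathfrak g$ be any $n$-dimensional subspace and let $x$ be regular. Then some conjugate of $\mathfrak g^x$ is paired with $L$.*

*Proof.* **Step 1: some conjugate of $L$ is paired with $\mathfrak h$.** Let $\Omega\subset G$ be the dense open set on which the pairing $\mathfrak h\times gL\to\mathbb C$ has its maximal rank $r$. Suppose $r<n$. For $g\in\Omega$, the space

$$A_g=\mathfrak h\cap(gL)^\perp$$

has constant dimension $n-r>0$, so $g\mapsto A_g$ is a morphism from $\Omega$ to a Grassmannian.

For each $g\in\Omega$ there is also a nonzero $l\in gL\cap\mathfrak h^\perp$. It has a nonzero coordinate at some root $\alpha$. Lemma 2 gives $[A_g,l]=0$, so $A_g\subset\ker\alpha$. Hence $\Omega$ is the union of the finitely many closed subsets $\{g\in\Omega:A_g\subset\ker\alpha\}$. Since $\Omega$ is irreducible, a single root $\alpha$ works for all $g\in\Omega$.

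For $w\in N_G(T)$ we have $w\Omega=\Omega$ and $A_{wg}=wA_g$. So every root in $W\alpha$ vanishes on $A_g$. These roots span $\mathfrak h^*$, because $\mathfrak g$ is simple. Thus $A_g=0$, a contradiction.

**Step 2: passage to $\mathfrak g^x$.** By Step 1 we may assume that $L$ is paired with $\mathfrak h$. A basis $l_1,\dots,l_n$ of $L$ then projects orthogonally to a basis of $\mathfrak h$. Define a polynomial on $\mathfrak g$ by

$$F(y)=\det\bigl((\nabla p_i(y),l_j)\bigr)_{1\le i,j\le n}.$$

By (F1), it suffices to show that $F$ does not vanish identically on $Gx$.

For $y\in\mathfrak h$ we have $\nabla p_i(y)\in\mathfrak h$, by (F1) and continuity. So $D=F|_{\mathfrak h}$ is the Jacobian determinant of (F3), computed in the projected basis.

Suppose $F$ vanishes on $Gx$. By (F2), $F=\sum_i q_i\,(p_i-p_i(x))$ for some polynomials $q_i$. Restrict to $\mathfrak h$ and apply $|W|^{-1}\sum_w\det(w)\,w$. By (F3), this fixes $D$ and turns each $q_i$ into $Df_i$ for a polynomial $f_i$. Cancelling $D$ gives

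$$1=\sum_i f_i\,(p_i-p_i(x))\qquad\text{on }\mathfrak h .$$

The right side vanishes at any point of $\mathfrak h$ conjugate to the semisimple part of $x$. This is a contradiction. ∎

This proves (a). An analogue of Step 1 for diagonal matrices occurs in the work of Helton, Rosenthal and Wang on eigenvalue completion [HRW]. The determinants $F$ are studied in [KW2].

## 4. Proof of (b)

We show that $K$ fits $\Phi$ by adding one basis vector at a time.

**Lemma 4.** *Let $\Phi'\subset\Phi$ be upper sets with $|\Phi|=|\Phi'|+1$. Let $V=V'\oplus\mathbb Cx$, where $0\ne x\in\mathfrak g(k)$ and $V'$ is a graded subspace of $\mathfrak g(>k)$. If $V'$ fits $\Phi'$ and*

$$\mathfrak a_\Phi\subset V+[\mathfrak g,x],$$

*then $V$ fits $\Phi$.*

*Proof.* Choose $u\in U$ with $uV'$ paired with $\mathfrak a^-_{\Phi'}$. Suppose that $V$ does not fit $\Phi$. Then the pairing $gV\times\mathfrak a_\Phi^-\to\mathbb C$ attains its maximal rank $|\Phi'|$ at $g=u$. Take nonzero vectors

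$$v\in uV\cap(\mathfrak a_\Phi^-)^\perp,\qquad l\in\mathfrak a_\Phi^-\cap(uV)^\perp .$$

By Lemma 2, $[v,l]=0$.

The action of $u$ does not change the lowest-degree component of a vector. Since $v\notin uV'$, the lowest component of $v$ is a nonzero multiple of $x$. Let $l_0\in\mathfrak g(-j)$ be the lowest nonzero component of $l$. Then $[x,l_0]=0$, so $l_0\perp[\mathfrak g,x]$.

Also $(y,l_0)=(uy,l)=0$ for $y\in V\cap\mathfrak g(j)$. Since $V$ is graded, $l_0\perp V$. Hence $l_0\perp\mathfrak a_\Phi$, which is impossible for a nonzero element of $\mathfrak a^-_\Phi$. ∎

**Lemma 5.** *Let $x\in\mathfrak g(k)$ with $k\ge h/2$, and let $\gamma$ be a root of height at least $k$. If some root in the support of $x$ is not orthogonal to $\gamma$, then $e_\gamma\in[\mathfrak g,x]$.*

*Proof.* Two roots of height at least $k$ cannot sum to a root, so their inner product is nonnegative. Two roots in the support $S$ of $x$ have the same height, so their difference is not a root either. Hence the $\mathfrak{sl}_2$-subalgebras attached to the roots in $S$ commute with each other. So $x$ is the raising element of an $\mathfrak{sl}_2$-triple with neutral element $H=\sum_{\beta\in S}\beta^\vee$.

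The hypothesis gives $\gamma(H)>0$. In a finite-dimensional $\mathfrak{sl}_2$-module, every vector of positive weight lies in the image of the raising operator. ∎

In types $B_n,C_n,D_n$, every root of height at least $h/2$ has the form $\varepsilon_a+\varepsilon_b$ with $a\le b$, apart from $\varepsilon_1-\varepsilon_n$ in type $D_n$. In type $B_n$ we allow $b=n+1$ and put $\varepsilon_{n+1}=0$. Increasing $b$ by one lowers the height by one, and the last value of $b$ gives height $h/2+1-a\le h/2$. Therefore:

> $(*)$ If $\mathrm{ht}(\varepsilon_a+\varepsilon_b)\ge k\ge h/2$, there is a root $\varepsilon_a+\varepsilon_c$ of height $k$. It is not orthogonal to $\varepsilon_a+\varepsilon_b$.

**Lemma 6.** *Suppose $\mathfrak g$ is not of type $A$ or $D$, and let $h-n\le k\le j\le h-1$. Then*

$$\mathfrak g(j)\subset\mathbb C\Lambda_j+[\mathfrak g,\Lambda_k].$$

*Proof.* In these types $h\ge2n$, so $k\ge h/2$. By Lemma 5, and since $\Lambda_j$ has full support, it suffices to show that *at most one* root of height $j$ is orthogonal to all roots of height $k$.

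In types $B$ and $C$ there is none, by $(*)$. In the exceptional types, the number of roots of height $j$ is the number of exponents that are at least $j$ [K59]. So we may assume $k<j\le m$, where $m$ is the second largest exponent:

| | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $h-n$ | 4 | 8 | 6 | 11 | 22 |
| $m$ | 1 | 7 | 8 | 13 | 23 |

Only type $E$ remains. There, two roots whose difference is a root are not orthogonal. This settles $j=k+1$, since every root of height $k+1$ is a root of height $k$ plus a simple root.

The two remaining cases are $(j,k)=(8,6)$ in $E_6$ and $(13,11)$ in $E_7$. In each there are exactly two roots of height $j$, and one of them differs from a root of height $k$ by a root. In coordinates with respect to $\alpha_1,\dots,\alpha_n$,

$$111221=111111+(\alpha_4+\alpha_5),\qquad 1223221=1223210+(\alpha_6+\alpha_7).\qquad∎$$

Now let $\mathfrak a=\mathfrak a_\Phi$. List $\Phi=\{\gamma_1,\dots,\gamma_n\}$ in order of non-increasing height. Each $\Phi_r=\{\gamma_1,\dots,\gamma_r\}$ is an upper set. Every positive root other than the highest can be increased by a simple root, so

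$$\mathrm{ht}\,\gamma_1=h-1,\qquad \mathrm{ht}\,\gamma_{r+1}\ge\mathrm{ht}\,\gamma_r-1. \tag{2}$$

**Types other than $A$ and $D$.** Put $V_r=\langle\Lambda_{h-1},\dots,\Lambda_{h-r}\rangle$. By (2) and Lemma 6,

$$\mathfrak a_{\Phi_r}\subset\mathfrak g(\ge h-r)\subset V_r+[\mathfrak g,\Lambda_{h-r}].$$

Starting from $V_0=0$, Lemma 4 shows inductively that $V_r$ fits $\Phi_r$. So $K=V_n$ fits $\Phi$, and Lemma 1 applies.

**Type $A$.** Here $h-n=1$, so $K$ contains the regular nilpotent element $\Lambda_1$. Since $K$ is abelian of dimension $n$, it equals $\mathfrak g^{\Lambda_1}$, and (a) applies.

**Type $D$.** If $\Phi$ contains both roots $\varepsilon_1\pm\varepsilon_n$, then

$$\Phi=\{\varepsilon_1+\varepsilon_2,\ \dots,\ \varepsilon_1+\varepsilon_n,\ \varepsilon_1-\varepsilon_n\}.$$

By the condition on $Z$, the space $K$ is itself paired with $\mathfrak a_\Phi^-$, and Lemma 1 applies.

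Otherwise we may assume $\varepsilon_1-\varepsilon_n\notin\Phi$, since the diagram automorphism $\varepsilon_n\mapsto-\varepsilon_n$ permutes the Saito subalgebras. Then all roots in $\Phi$ have the form $\varepsilon_a+\varepsilon_b$ with $a<b$. As $|\Phi|=n\ge4$, one of them has $a\ge2$ and one has $b\ge4$. Hence

$$\Phi_4=\{\varepsilon_1+\varepsilon_2,\ \varepsilon_1+\varepsilon_3,\ \varepsilon_1+\varepsilon_4,\ \varepsilon_2+\varepsilon_3\}.$$

If $n=4$, then $K$ is again paired with $\mathfrak a_\Phi^-$, and we are done.

Let $n\ge5$. Subtract a multiple of $Z$ from $\Lambda_{n-1}$ to remove its $(\varepsilon_1-\varepsilon_n)$-coordinate, and call the result $\Lambda'$. By the condition on $Z$, the support of $\Lambda'$ consists of all roots $\varepsilon_a+\varepsilon_c$ of height $n-1$.

We remove $Z$ using the root vector $e=e_{\varepsilon_4+\varepsilon_n}$, a choice borrowed from [S, §5]. It commutes with every $e_{\varepsilon_a+\varepsilon_b}$, and $[e,Z]$ is a nonzero multiple of $e_{\varepsilon_1+\varepsilon_4}$. So $\exp(t\,\mathrm{ad}\,e)$ fixes $\Lambda_{h-1},\dots,\Lambda_n,\Lambda'$ and sends $Z$ to $Z+t[e,Z]$. Letting $t\to\infty$ gives

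$$K':=\langle e_{\varepsilon_1+\varepsilon_4},\ \Lambda_{h-1},\dots,\Lambda_n,\ \Lambda'\rangle\in\overline{BK}.$$

These $n$ vectors are independent, because $\Lambda_{h-3}$ has support $\{\varepsilon_1+\varepsilon_4,\varepsilon_2+\varepsilon_3\}$.

For $4\le r\le n$ put $V_r=K'\cap\mathfrak g(\ge h-r+1)$. Then $V_4=\mathfrak a_{\Phi_4}$, which fits $\Phi_4$. For $r>4$ we have $V_r=V_{r-1}\oplus\mathbb Cx$, where $x$ has degree $k=h-r+1\ge h/2$ and its support contains every root $\varepsilon_a+\varepsilon_c$ of height $k$.

Since $\mathrm{ht}\,\gamma_4=h-3$, all roots of $\Phi_r$ have height at least $k$, by (2). So $(*)$ and Lemma 5 give $\mathfrak a_{\Phi_r}\subset[\mathfrak g,x]$. By Lemma 4 and induction, $K'=V_n$ fits $\Phi$. Lemma 1 now gives $\mathfrak a\in\overline{BK'}\subset\overline{BK}$.

This completes the proof of the theorem. ∎

## 5. Two consequences

**The spanning statement** [S, Corollary 2.9]. Let $C_n\subset\bigwedge^n\mathfrak g$ be the span of the lines $\bigwedge^n\mathfrak c$, where $\mathfrak c$ runs over the $n$-dimensional abelian subalgebras. Kostant [K65] showed that the lines coming from abelian ideals of $\mathfrak b$ generate $C_n$ as a $G$-module. Let $V$ be $K$, $J$ or $\mathfrak h$. The span of $G\cdot\bigwedge^nV$ is a submodule of $C_n$. Being closed, it contains those lines by the theorem, so it equals $C_n$.

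**Smaller ideals.** Kostant and Wallach [KW1, §1] expected their theorem to extend to dimensions $d<n$. Let $\mathfrak a_\Phi$ be an abelian ideal of dimension $d\le n$, and let $x$ be regular. Apply Proposition 3 to an $n$-dimensional space $L\supset\mathfrak a_\Phi^-$. For some $g$, the map $g\,\mathfrak g^x\to(\mathfrak a_\Phi^-)^*$ is then onto. So a general $d$-dimensional subspace $V\subset\mathfrak g^x$ fits $\Phi$, and Lemma 1 gives $\mathfrak a_\Phi\in\overline{BV}$.
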